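# Microwave transparency of Nd₀.₅Sr₀.₅MnO₃: optimal bounds on the conductivity and the Drude weight

Claude

*Autonomous unpublished manuscript*

The microwave transparency of ferromagnetic Nd₀.₅Sr₀.₅MnO₃ has been taken as qualitative evidence of a small Drude weight. Here this inference is made quantitative. A homogeneous passive slab is shown to obey an optimal upper bound on its transmittance, set by its sheet conductance alone, at any thickness and for any permittivity and permeability. An asymptotically optimal bound on the low-frequency spectral weight is also derived, with no assumption on the line shape. If the published signal crossed the bulk, the microwave conductivity is below 0.16 Ω⁻¹cm⁻¹ and the Drude plasma energy is below about 20 meV. This weight is a thousand times smaller than the orbital-liquid value, so the published orbital-liquid spectra cannot explain the transparency.

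The ferromagnetic (FM) metallic phase of the doped manganites has an unusual optical spectrum, in which a weak Drude peak sits on a broad continuum [1]. The continuum has been attributed to fluctuations of the e_g orbitals, which form a so-called orbital liquid [2–4]. How much coherent weight remains is disputed, because reflectivity results depend on the preparation of the surface [5].

Transmission offers a way around this difficulty. Zvyagin *et al.* [6] detected millimeter waves behind thick crystals of Nd₀.₅Sr₀.₅MnO₃ in the FM phase. They concluded that orbital fluctuations suppress the Drude weight, but gave no bound on it. A skin-depth estimate cannot supply one. The permittivity may be very large, the slab may be at a Fabry–Perot resonance, and magnetic antiresonance or helicon propagation may open a window in a metal. Our aim is to find what transparency implies when all these possibilities are allowed. The work is analytical and reports no new measurement.

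We begin with the input taken from Ref. [6]. The thickness is d ≈ 5 mm, the attenuation is about 37 dB/cm, and the dc conductivity is σ₀ ≈ 10⁴ Ω⁻¹cm⁻¹. We read the attenuation as a total loss of 18.5 dB, that is, a power transmittance T = 0.014. Similar behavior was reported at several frequencies between 90 and 500 GHz.

Throughout, the sample is a homogeneous slab in vacuum with a local, linear, passive response, and fields vary as e^{−iωt}. Incidence is normal unless stated otherwise. Let σ₁ be the smallest eigenvalue of the dissipative conductivity ε₀ω Im ε, where Im M = (M − M†)/2i. We define

$$s=Z_0\sigma_1 d,\qquad \kappa=\omega d/c,\qquad Z_0=376.7\ \Omega .$$

Our first result is that, for arbitrary tensors ε and μ and any polarization,

$$T\le (8/s)^2 ,\tag{1}$$

and the constant 8 cannot be lowered. Often the transverse responses are diagonal in a common orthonormal basis, as in an isotropic medium with or without magnetization along the beam. In that case

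$$T\le (1+s/4)^{-2},\tag{2}$$

which is the least upper bound for every s. The familiar expression T = (1 + s/2)⁻² [7] applies only to thin resistive films. Equation (2) shows that *the same expression with half the sheet conductance is a ceiling at any thickness.* For the numbers above, Eq. (2) gives σ₁ ≤ 0.16 Ω⁻¹cm⁻¹ and Eq. (1) gives σ₁ ≤ 0.36 Ω⁻¹cm⁻¹.

The second result concerns the coherent weight. Let the scalar conductivity be any sum of Drude peaks D_j/(γ_j − iω), with D_j ≥ 0 and widths γ_j ≤ Γ, plus any passive remainder. Then

$$\varepsilon_0\omega_p^2\equiv\sum_j D_j\le \omega\sqrt{\sigma_0\,\sigma_1(\omega)}+\Gamma\sigma_1(\omega).\tag{3}$$

For ħΓ = 50 meV, Eqs. (2) and (3) give ħω_p ≲ 20 meV at 288 GHz. Ref. [6] does not say at which frequency the attenuation was estimated. The least favorable choice, 500 GHz, gives 26 meV.

The third result needs neither σ₀ nor a line shape. Let μ = 1, and let ε be a causal scalar that is continuous on a band [ω₁, ω₂]. If T ≥ T₀ throughout this band, the largest possible plasma frequency of an undamped Drude term is

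$$\omega_p^{\max}=\frac{2\,\omega_1\omega_2}{\sqrt{T_0(\omega_2^2-\omega_1^2)}}\,[1+o(1)],\qquad T_0\to0 .\tag{4}$$

Equation (11) below is the corresponding exact inequality, and it covers spectra of any shape. For T₀ = 0.014 over 90–500 GHz it places ħω_p^max between 6.3 and 7.5 meV. It also limits the entire spectral weight below 90 GHz to a plasma energy of 15 meV. These numbers are conditional, since Ref. [6] sampled the band at separate frequencies.

We thus have (i) an optimal ceiling on the transmittance, (ii) a bound on the Drude weight from one reading and the dc conductivity, and (iii) an asymptotically optimal bound from a band of readings. We now derive them in this order.

Let ζ ∈ [0,1] be the depth in units of d, let E be the transverse electric field, and put h = Z₀H×ẑ. Eliminating the normal components with D_z = B_z = 0 reduces Maxwell's equations to

$$E'=i\,b\,h,\qquad h'=i\,a\,E .\tag{5}$$

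The 2×2 matrices a and b are κ times the effective transverse permittivity and permeability. The elimination preserves the dissipated power, so Im a ≥ s and Im b ≥ 0. We take s > 0 and b invertible. A singular b is reached by adding a small magnetic loss and removing it at the end.

As in the theory of metal films [8], we use the coefficients E_m = ∫₀¹E cos(mπζ)dζ, m ∈ ℤ. Integrating Eq. (5) by parts gives

$$E_m=R(m^2\pi^2)\,[h(0)-(-1)^m h(1)],\qquad R(x)=(-ia+ixb^{-1})^{-1}.$$

For x ≥ 0 the Hermitian part of R⁻¹ is Im a + x b⁻¹(Im b)(b⁻¹)† ≥ s. Hence ‖(2s − R⁻¹)v‖ ≤ ‖R⁻¹v‖ for every v, which means that

$$\|R(x)-1/(2s)\|\le 1/(2s).\tag{6}$$

Let Z_e and Z_o be twice the sums of R(m²π²) over even and odd m ∈ ℤ. The terms decay as m⁻², and both sums have nonnegative Hermitian parts. Summing the cosine series at the two faces yields

$$E(0)+E(1)=Z_e[h(0)-h(1)],\qquad E(0)-E(1)=Z_o[h(0)+h(1)].$$

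For an incident field v, we have E(0) = (1 + r)v, h(0) = (1 − r)v and E(1) = h(1) = tv. The transmission matrix is therefore

$$t=(1+Z_o)^{-1}-(1+Z_e)^{-1}=(1+Z_o)^{-1}(Z_e-Z_o)(1+Z_e)^{-1},\tag{7}$$

so that ‖t‖ ≤ ‖Z_e − Z_o‖.

For unit vectors u and v, put f(x) = Re u†R(x)v. Then

$$\mathrm{Re}\,u^\dagger(Z_e-Z_o)v=2\sum_{m\ge0}(-1)^m\left[f(m^2\pi^2)-f((m+1)^2\pi^2)\right],$$

which is at most twice the total variation of f on [0, ∞). We bound the variation by counting crossings, an idea known from Spijker's lemma [9]. The function f is a ratio of real polynomials of degree at most four. Unless it is constant, it takes each value at most four times. By Eq. (6), its values lie in an interval of length 1/s. Its total variation is thus at most 4/s, and ‖t‖ ≤ 8/s. This proves Eq. (1).

To see that the constant is optimal, let V be a real invertible matrix with unit columns v₁ and v₂. Choose

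$$b^{-1}=M\,V^{-T}V^{-1},\qquad a=M\,V^{-T}\mathrm{diag}(4\pi^2,16\pi^2)V^{-1}+is .$$

As M → ∞, only m = ±2 and ±4 survive in the sums. Then Z_o → 0 and Z_e → (4/s)(v₁v₁ᵀ + v₂v₂ᵀ). Letting v₂ approach v₁ gives ‖t‖ → 8/(8 + s), which matches Eq. (1) at large s.

For Eq. (2) it is enough to treat scalar a and b. We prove the stronger inequality |1/t| ≥ 1 + S/4, where S = Im(a + b) ≥ s. Write

$$\varphi=\sqrt{ab}=\varphi'+i\varphi''=|\varphi|e^{i\theta},\qquad Y=\sqrt{a/b}=\rho e^{i\psi},$$

where arg a = θ + ψ and arg b = θ − ψ lie in [0, π]. It follows that C ≡ cos ψ ≥ 0 and |sin ψ| ≤ sin θ. Solving Eq. (5) gives

$$\frac1t=\cos\varphi-\frac{i(a+b)}{2}\,\frac{\sin\varphi}{\varphi}=\frac{(1+Y)^2e^{-i\varphi}-(1-Y)^2e^{i\varphi}}{4Y},\tag{8}$$

and the triangle inequality yields

$$|1/t|\ge C\cosh\varphi''+\tfrac12(\rho+\rho^{-1})\sinh\varphi''.\tag{9}$$

Consider first |φ| ≥ 1. Equation (8) is symmetric in a and b, so we may take ρ ≥ 1. Then

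$$S=|\varphi|\,[\rho\sin(\theta+\psi)+\rho^{-1}\sin(\theta-\psi)]\le2\rho\varphi''C ,$$

and consequently

$$|1/t|-S/4\ge C+\tfrac12\varphi''[\rho(1-C)+\rho^{-1}]\ge C+\varphi''\sqrt{1-C}.$$

Since φ″ ≥ sin θ ≥ √(1 − C²) ≥ √(1 − C), the last expression is at least 1.

Now let |φ| < 1. For |w| ≤ 1, the product for the sine gives |sin w/w| ≥ sin|w|/|w|, and the power series of the cotangent gives Re(w cot w) ≥ |w| cot|w|. For any u with Im u ≥ 0, therefore,

$$\left|\cos w-iu\,\frac{\sin w}{w}\right|\ge\cos|w|+\mathrm{Im}\,u\;\frac{\sin|w|}{|w|}.\tag{10}$$

Applied to Eq. (8), this gives |1/t| ≥ 0.54 + 0.42S, which is enough for S ≥ 3.

For S < 3, normalize E = h = 1 at the exit face. At a distance ℓ from that face, E and h have the form on the left of Eq. (10), with w = φℓ and u = bℓ or aℓ. Both moduli are thus at least cos ℓ. The incident power is at least the transmitted plus the absorbed power, so

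$$|1/t|^2\ge1+S\int_0^1\cos^2\ell\,d\ell\ge1+0.72\,S\ge(1+S/4)^2 .$$

This completes the proof of Eq. (2).

The bound is approached for b = κ and a = m²π²/κ + is as m → ∞. Indeed, φ ≈ mπ + isκ/(2mπ), and Eq. (8) gives |1/t| → 1 + s/4.

The same proof covers an isotropic slab at an angle of incidence ϑ. For TM waves, a = κε cos ϑ and b = κ(μ − sin²ϑ/ε)/cos ϑ. For TE waves, a = κ(ε − sin²ϑ/μ)/cos ϑ and b = κμ cos ϑ. In both cases Eq. (2) holds with s replaced by s cos ϑ.

To obtain Eq. (3), set c_j = D_j/γ_j and x_j = γ_j²/(γ_j² + ω²). Passivity of the remainder gives Σc_j ≤ σ₀ and Σc_j x_j ≤ σ₁(ω). Moreover,

$$\gamma_j=\gamma_j(1-x_j)+\gamma_jx_j\le\omega\sqrt{x_j}+\Gamma x_j .$$

Multiplying by c_j, summing, and applying the Cauchy–Schwarz inequality proves Eq. (3). A single peak with the given σ₀ and σ₁(ω) has D = ω[σ₀σ₁/(1 − σ₁/σ₀)]^{1/2}, so the leading term cannot be reduced. For a single peak, a cyclotron shift only replaces ω by ω + |ω_c|.

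We turn to the band of readings and use z = κ² as the variable. The Kramers–Kronig relation reads

$$\varepsilon(z)=\varepsilon_\infty+\int_{[0,\infty)}\frac{d\nu(x)}{x-z},\qquad\varepsilon_\infty\ge1 .$$

The positive measure ν is the optical spectral weight. An undamped Drude term is a mass (ω_p d/c)² at x = 0. For y > 0 we define the increasing function

$$W(y)=y\,\varepsilon(-y)=\varepsilon_\infty y+\int\frac{y\,d\nu(x)}{x+y}.$$

It satisfies W(0⁺) = (ω_p d/c)² and W(y) ≥ ν([0,y])/2.

Suppose that T ≥ T₀ on [z₁, z₂]. Put q = 2(z₂/T₀)^{1/2} and L = arsinh(T₀^{−1/2}), choose any Δ with L < Δ ≤ q/2, and let

$$\eta=1-\frac2\pi\arcsin\frac L\Delta,\qquad\Lambda=\left(\frac{z_2+y}{z_1+y}\right)^{\eta}.$$

We claim that for every y > 0

$$W(y)\le\frac1{\Lambda-1}\max\left\{(q+\pi+\Delta)^2+\Lambda\Delta^2,\ \frac{\Lambda(\pi+3\Delta)^2}{\Lambda-1}\right\}.\tag{11}$$

The first step is to locate φ = κn, with n = √ε. It moves continuously in the closed first quadrant as the band is traversed. Equation (9) gives |1/t| ≥ sinh φ″, so φ″ ≤ L. On a line φ′ = (m + ½)π, Eq. (8) gives

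$$|1/t|=\left|\sinh\varphi''+\tfrac12(n+n^{-1})\cosh\varphi''\right|>\frac{\varphi'}{2\kappa}.$$

Such a line cannot be touched if φ′ ≥ q. Only two cases remain:

(A) φ′ ≤ Q ≡ q + π on the whole band.

(B) p ≤ φ′ ≤ Q ≡ p + π on the whole band, for some fixed p ≥ q.

Next consider F(z) = φ² = zε(z), which maps the upper half-plane into itself and has F(−y) = −W(y). Set β = (Q + Δ)². Take α = −Δ² in case (A) and α = (p − 2Δ)² in case (B). On the band we have

$$|\arg(\beta-F)|\le\arctan\frac{2QL}{\beta-Q^2}\le\arcsin\frac L\Delta .$$

The same bound holds for arg(F − α). In case (A), its tangent is at most 2φ′L/(φ′² + Δ² − L²) ≤ L/(Δ² − L²)^{1/2}. In case (B), it equals arg(φ − √α) + arg(φ + √α), and each term is at most L/(2Δ). The function

$$g(z)=\ln\frac{F(z)-\beta}{F(z)-\alpha}$$

therefore has 0 < Im g < π in the upper half-plane and Im g ≥ πη on the band.

If W(y) ≤ −α, which can happen only in case (A), then Eq. (11) is immediate. Otherwise g is real and analytic on (−∞, −y] and tends to zero at −∞. An analytic function with a bounded positive imaginary part is, up to a constant, the Cauchy integral of that imaginary part [10]. The limit at −∞ fixes the constant, and we find

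$$\ln\frac{W(y)+\beta}{W(y)+\alpha}=g(-y)=\frac1\pi\int_{-y}^\infty\frac{\mathrm{Im}\,g(x+i0)}{x+y}\,dx\ge\eta\ln\frac{z_2+y}{z_1+y}.$$

Thus W(y) ≤ (β − Λα)/(Λ − 1). Case (A) gives the first entry in Eq. (11), and maximizing over p in case (B) gives the second.

For T₀ → 0 at fixed thickness and band, the choice Δ = √(qL) makes η → 1 and Δ/q → 0. Equation (11) becomes

$$W(y)\le[1+o(1)]\,\frac{4z_2}{T_0}\,\frac{z_1+y}{z_2-z_1}.\tag{12}$$

This is attained by ε = ε_∞ − ν₀/z, with parameters fixed by ε(z₁) = 1 and ε(z₂) = n₀², where n₀ = T₀^{−1/2} + (T₀⁻¹ − 1)^{1/2}. Such a slab has T ≥ 4n²/(1 + n²)² ≥ T₀ on the band. It also has

$$W(y)=y+(n_0^2-1)\,\frac{z_2(z_1+y)}{z_2-z_1}.$$

Equation (12) is therefore optimal for every y, and its limit y → 0 is Eq. (4).

For the crystal of Ref. [6], q = 882, L = 2.83 and ħc/d = 0.0395 meV. With Δ = 50, Eq. (11) gives 7.5 meV at y → 0, while the example gives 6.3 meV. The figure of 15 meV follows from y = z₁.

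Either a line-shape assumption or a continuous band is indispensable. Given any finite set of measurement points z_j, choose interlacing numbers z₁ < x₁ < z₂ < x₂ < … and let

$$\varepsilon=1-\frac Kz\prod_j\frac{z_j-z}{x_j-z},\qquad K>0 .$$

All oscillator strengths are positive and T = 1 at every z_j. Nevertheless, the Drude weight grows without limit with K.

We can now examine the orbital-liquid explanation. At 17.5% doping, Kilian and Khaliullin [3] obtain a total weight of 0.06 electrons per Mn, of which a fraction 1/2.8 is coherent. This corresponds to ħω_p ≈ 0.7 eV. The reflectivity data they compare with [1] correspond to about 0.5 eV. Our bound on the weight lies roughly three orders of magnitude below both values. With ħω_p = 0.7 eV and the measured σ₀, Eq. (2) requires T < 10⁻¹¹ at 288 GHz.

Removing the Drude peak altogether does not help. The continuum calculated by Horsch *et al.* [4] retains about 300 Ω⁻¹cm⁻¹ at low frequency, for which even Eq. (1) gives T ≲ 2×10⁻⁸. These calculations were made below half doping, but the main obstruction does not depend on them. In any bulk model, σ₁ must fall by a factor of about 6×10⁴ between dc and 1.2 meV. If Drude peaks carry the dc current, at least half of it must come from peaks with lifetimes longer than about 0.1 ns. At 120 K this is some 1500 times the thermal time. Nor is the conflict sensitive to calibration: a total loss of 60 dB would still require σ₁ ≤ 21 Ω⁻¹cm⁻¹.

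The more plausible reading is that the radiation did not cross a homogeneous metal. Cracks, insulating channels, a gap at the sample holder and resonant coupling to the holder all lie outside our assumptions. A slot attenuates less when its walls conduct better, which would agree in sign with the rise of the signal on entering the FM phase [6]. We offer this only as a possibility, since the published data do not identify the path. Our results also do not exclude an orbital liquid in this compound. They show that the transparency is not evidence for it.

Other measurements point the same way. Reflectivity of Nd₀.₅Sr₀.₅MnO₃ shows screened phonons and a strongly enhanced far-infrared conductivity in the FM phase [11]. Terahertz transmission of La₀.₇Ca₀.₃MnO₃ films follows an ordinary Drude law [12].

Among general limits, the closest to Eq. (4) that we know is the Fano–Rozanov sum rule [13]. For a thick slab with an undamped Drude term it reads ∫₀^∞ ln(1/|r|) dω/ω² ≤ π/ω_p. With |r|² ≤ 1 − T₀ it gives a bound proportional to 1/T₀, here 0.20 eV. By using homogeneity, Eq. (11) improves the dependence to the optimal T₀^{−1/2} and tightens the bound on the weight about 700 times.

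The device of composing a passive response with an auxiliary analytic function is due to Refs. [14,15], where the permittivity itself is constrained on a band. The new step here is to obtain such a constraint from transmitted power alone. Related sum rules treat perforated screens and absorbing layers [16]; see Ref. [17] for a review. The classical limit on transmission through an absorbing film [18] requires both optical constants. We have not found Eqs. (1) and (2) in the literature.

In conclusion, we have determined how transparent a homogeneous conducting slab can be at a given conductivity, and how much low-frequency spectral weight a transparent slab can hold. For Nd₀.₅Sr₀.₅MnO₃, the bounds replace a qualitative suppression of the Drude weight by a numerical limit. That limit is too severe for the published orbital-liquid theories. Either the FM phase conducts through an exceptionally narrow mode, or the observed signal was not a bulk effect. A continuous frequency sweep on crystals of several thicknesses, with sealed edges, would distinguish the two.
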